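\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tl}{\triangleleft}

\title{Normal bases of low complexity in binary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, for each $\varepsilon>0$ and all sufficiently large $n$, the normal bases of $\F_{2^n}$ over $\F_2$ of complexity at most $(4-\varepsilon)n$. Every such basis is optimal, or a product of two optimal normal bases, or the dual of an optimal normal basis of type I. In particular, no complexity lies strictly between $2n-1$ and $3n-3$ when $n$ is large. This proves a conjecture of Young and Panario on binary fields in all but finitely many degrees.
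\end{abstract}

\maketitle

\section{Introduction}

A normal basis of $\F_{2^n}$ over $\F_2$ is a basis formed by the conjugates of one element $\alpha$. In such a basis squaring is a cyclic shift of coordinates. The cost of multiplication is measured by the {\em complexity} $C(\alpha)$, the number of nonzero entries in the matrix of multiplication by $\alpha$. Mullin, Onyszchuk, Vanstone and Wilson \cite{MOVW} proved that $C(\alpha)\geq 2n-1$, called the basis {\em optimal} if equality holds, and constructed two families of optimal normal bases, known as types I and II. Gao and Lenstra \cite{GL} proved that there are no others. A survey of the subject can be found in \cite{GT}.

Most degrees admit no optimal normal basis, and so one asks how small the complexity of a non-optimal basis can be (see \cite{Gao}). Many constructions of low complexity are known \cite{ABV,CGPT,EzS}. Some products of optimal bases have complexity $3n-3$, as does the dual of a basis of type I \cite{WZ}, and Gauss periods of types $3$ and $4$ have complexity $4n-7$. Young and Panario \cite{YP} conjectured that if $\F_{2^n}$ has no optimal normal basis then all of its normal bases have complexity at least $3n-3$. The exhaustive computations of \cite{MMPT} confirm this for $n\leq 39$. For general $n$ we know of no published lower bound beyond the one that follows from the theorem of Gao and Lenstra, which is $2n+O(1)$.

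Our main result (Theorem \ref{thm_main}) determines all normal bases of complexity at most $(4-\varepsilon)n$, once $n$ is large in terms of $\varepsilon$. Each is either a product of two optimal normal bases of coprime degrees (one of which may be $1$) or the dual of a basis of type I. The conjecture of Young and Panario follows for all large $n$, together with the cases of equality (Corollary \ref{cor_gap}). We argue by compactness and do not obtain an explicit threshold, so the conjecture is left open in finitely many degrees.

As in \cite{GL}, we work with the dual basis and apply the associative law to products having two terms. The argument of \cite{GL} needs every row but one of the multiplication table to have two terms, whereas we know this only for a positive proportion of the rows. In section \ref{sec_generic} we therefore develop a calculus for products of randomly chosen basis elements, using a probabilistic version of Hrushovski's pseudofinite dimension \cite{Hru}. In sections \ref{sec_order} and \ref{sec_two} we use it to extract roots of unity from the multiplication table, in the spirit of the group configuration arguments of \cite{ElS,Hru}. In section \ref{sec_cyclotomic} we identify the basis exactly, and in section \ref{sec_gap} we deduce the main theorem and its consequences.

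\section{Multiplication tables and dual bases} \label{sec_tables}

Let $\sigma$ be the squaring map on an algebraic closure of $\F_2$, and write $\gamma_x=\sigma^x(\gamma)$. Let $L=\F_{2^n}$ and $G=\Z/n\Z$, whose elements we represent by $0,\ldots,n-1$. Let $\alpha$ be a normal element of $L$, and let $\beta$ generate the dual basis, so that $\Tr(\alpha_x\beta_z)=\delta_{x,z}$. Normal elements have trace $1$. We have
\begin{equation} \label{eqn_table}
\alpha_x\alpha_y=\sum_{z\in G}\Tr(\alpha_x\alpha_y\beta_z)\alpha_z, \qquad
\alpha_x\beta_z=\sum_{y\in G}\Tr(\alpha_x\alpha_y\beta_z)\beta_y.
\end{equation}
We call $\alpha_x$ and $\beta_x$ {\em basis elements} of {\em index} $x$. Our products of basis elements will contain at most one factor from the dual basis. We expand a product in the dual basis if it contains such a factor, and in the original basis otherwise. The basis elements that occur are its {\em terms}, and their number is its {\em weight}.

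\begin{prop} \label{prop_table}
The weights of the products $\alpha_d\beta$, $d\in G$, sum to $C(\alpha)$, as do those of the products $\alpha_d\alpha$. For $d\neq0$ the weight of $\alpha_d\beta$ is even and positive. The element $\beta_y$ is a term of $\alpha_d\beta$ if and only if $\beta_d$ is a term of $\alpha_y\beta$.
\end{prop}
\begin{proof}
The coefficient in \eqref{eqn_table} is symmetric in $x,y$ and is unchanged by translating $x,y,z$ simultaneously. This gives the first and last statements. The second holds because $\Tr(\alpha_d\beta)=0$ and $\Tr(\beta)=1$.
\end{proof}

We write $J$ for the set of $d\in G$ such that $\alpha_d\beta$ has weight two.

Let $p$ be an odd prime and $\xi$ a primitive $p$th root of unity. If $\xi$ has degree $p-1$ then it generates an optimal normal basis of {\em type I}. If $\xi+\xi^{-1}$ has degree $(p-1)/2$ then it generates one of {\em type II} \cite{MOVW}. The dual of a basis of type I is generated by $\alpha=1+\xi^{-1}$. Here $\alpha_d\beta=\xi+\xi^{1-2^d}$ has weight $2$ for $d\neq0$ and weight $n-1$ for $d=0$, so $C(\alpha)=3n-3$.

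If $c$ and $\theta$ are normal elements of fields of coprime degrees, then the conjugates of $c\theta$ form the tensor product of their bases, which we call the {\em product} basis. Its dual is the product of the duals, and $C(c\theta)=C(c)C(\theta)$.

\section{Generic products} \label{sec_generic}

Fix $\varepsilon>0$ and a sequence of normal elements whose degrees tend to infinity and which satisfy $C(\alpha)\leq(4-\varepsilon)n$. Until the end of section \ref{sec_cyclotomic} we work in a nonprincipal ultraproduct of this sequence, keeping the notation $n,G,L,\alpha,\beta,J$. Thus $n$ is an infinite integer. The word {\em finite} means bounded by an ordinary integer, and the constants implied by $O(\,\cdot\,)$ and $\gg$ are finite. Let $\Omega$ be the ultrapower of $\overline{\F}_2$, and let $k=\overline{\F}_2\subset\Omega$. Then $k^\times$ consists of the elements of finite order.

We give $G^j$ the Loeb measure $\mu$ obtained from normalized counting measure. A set of positive measure contains an internal set of positive measure, a null set lies in internal sets of arbitrarily small measure, and Fubini's theorem holds (see \cite{DGL}). By Proposition \ref{prop_table} we have $4-\varepsilon\geq 4-2\mu(J)$, so $\mu(J)>0$.

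We regard internal functions on $G^j$ as random variables. For such a function $a$, let $p_a(\omega)$ be the proportion of points at which $a$ takes the value $a(\omega)$, and put
\[ h(a)=-\log_n p_a, \qquad h(b\mid a)=h(a,b)-h(a). \]
These are nonnegative functions of $\omega$. We take their values in the ordered group of hyperreals modulo $O(1/\log n)$. Thus $h(a)\leq 1$ means that $p_a\gg1/n$.

\begin{prop} \label{prop_h}
The following statements hold almost surely.
\begin{enumerate}
\item $h(a,b,c)+h(c)\leq h(a,c)+h(b,c)$.
\item If $b\in S(a)$, where $S$ is a given internal family of sets, then $h(b\mid a)\leq\log_n|S(a)|$.
\item If $a$ takes values in $G^i$ and $h(a)=i$, then $a$ lies outside any given null set.
\end{enumerate}
\end{prop}
\begin{proof}
The mean of $p_{a,c}p_{b,c}/(p_{a,b,c}p_c)$ is at most $1$, so this ratio is almost surely finite. For real $\eta>0$, the probability that $b\in S(a)$ and $p_{a,b}\leq\eta p_a/|S(a)|$ is at most $\eta$. For internal $N\subseteq G^i$, the probability that $a\in N$ and $p_a\leq Kn^{-i}$ is at most $K|N|/n^i$. These three observations give the three statements.
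\end{proof}

By (1) and (2), variables which agree on an event may be substituted for each other inside $h$, almost surely on that event. We may therefore allow variables that are internal only on each piece of a countable measurable partition of an event. From now on, assertions about random variables are meant almost surely on the event under discussion. To {\em shrink} an event of positive measure is to replace it by an internal subevent of positive measure, on which the variables in question are internal and the assertions in question have no exceptions.

We say that $b$ is {\em bounded over} $a$ if $h(b\mid a)=0$. This relation is transitive. If it holds then, after shrinking, $b$ lies in a set $S(a)$ of size $O(1)$, namely the set of values of conditional probability at least $1/K$ for a suitable finite $K$. We call indices, or basis elements, $a_1,\ldots,a_i$ {\em independent} if $h(a_1,\ldots,a_i)=i$. We shall often use the following consequence of (1):
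\begin{equation} \label{eqn_meet}
\parbox{0.85\textwidth}{if $h(b\mid a,b')=h(b\mid a)$, and $c$ is bounded over $(a,b)$ and over $(a,b')$, then $c$ is bounded over $a$.}
\end{equation}
Indeed, $h(a,b,b')+h(a,c)\leq h(a,b,c)+h(a,b',c)=h(a,b,b')+h(a)$.

Consider a product $ab_1\cdots b_i$ of independent basis elements, and a basis element $u$ bounded over $(a,b_1,\ldots,b_i)$. We say that $u$ {\em sees} $a$ if $a$ is bounded over $(u,b_1,\ldots,b_i)$. This is equivalent to $h(u\mid b_1,\ldots,b_i)=1$. Write $\partial(u,b)\in G$ for the index of $u$ minus the index of $b$.

\begin{prop} \label{prop_terms}
Let $a,b$ be independent basis elements. Then $ab$ has finite weight, and each of its terms $u$ is bounded over $(a,b)$ and has $h(u)=1$. There is a fixed null set $\Lambda\subset G$ such that $u$ sees $a$ if and only if $\partial(u,b)\notin\Lambda$.
\end{prop}
\begin{proof}
Put $d=\partial(a,b)$, so that $h(d)=1$. The weight of $ab$ depends only on $d$ and has mean less than $4$, so it is finite outside a null set of $d$. There are internal partial functions $\varphi_1,\varphi_2,\ldots$ such that the $i$th term $u$ satisfies $\partial(u,b)=\varphi_i(d)$. Since $(a,b)$ is bounded over $(u,d)$, we have $h(u)=1$.

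Let $\Lambda$ consist of the elements having infinitely many preimages under some $\varphi_i$, for any of the three kinds of product $\alpha\alpha$, $\alpha\beta$, $\beta\alpha$. At most $n/K$ elements have $K$ or more preimages under a given function, so $\Lambda$ is null. If $\partial(u,b)\notin\Lambda$ then $d$, and hence $a$, is bounded over $(u,b)$. Conversely, if $u$ sees $a$ then $h(u,b)=2$. Hence $h(\partial(u,b))=1$, and $\partial(u,b)\notin\Lambda$.
\end{proof}

We may now write
\[ ab=a\circ b+a\tl b+b\tl a+a\diamond b, \]
where the four summands collect the terms that see both factors, only $a$, only $b$, and neither factor. We extend these operations bilinearly to finite sums of terms. We call $ab$ {\em pure} if $ab=a\circ b$.

\begin{prop} \label{prop_chain}
Let $a,b,c$ be independent basis elements, $v$ a term of $ab$, and $u$ a term of $vc$. Then $u$ sees $c$ in $abc$ if and only if it sees $c$ in $vc$. It sees $a$ in $abc$ if and only if $u$ sees $v$ in $vc$ and $v$ sees $a$ in $ab$. Consequently
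\begin{align}
(a\circ b)\circ c&=(a\circ c)\circ b, \label{eqn_three}\\
(a\circ b)\tl c&=(a\tl c)\circ b=(b\tl c)\circ a, \label{eqn_two}\\
(a\tl b)\tl c&=(a\tl c)\tl b=a\tl(bc)+a\circ(b\diamond c). \label{eqn_one}
\end{align}
\end{prop}
\begin{proof}
Note that $v,c$ are independent. If $c$ is bounded over $(u,v)$ then it is bounded over $(u,a,b)$, and if $h(u\mid a,b)=1$ then $h(u\mid v)=1$. This proves the first claim.

If $v$ is bounded over $(u,c)$ and $a$ over $(v,b)$, then $a$ is bounded over $(u,b,c)$. For the converse, observe that $h(u\mid b,c)$ is at most both $h(u\mid c)$ and $h(v\mid b)$.

The identities follow by bracketing $abc$ in different ways and collecting the terms that see all three factors, exactly $a$ and $b$, and only $a$, respectively.
\end{proof}

The absence of zero divisors in $L$ enters through the next proposition.

\begin{prop} \label{prop_nonzero}
Let $f\neq0$ be a finite sum of elements $v$ of one of the two bases, each with $h(v)=1$. Let $c$ be a basis element with $h(c\mid f)=1$. Then $f\circ c+f\tl c\neq0$. In particular, each factor in a product of two independent basis elements is seen by some term.
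\end{prop}
\begin{proof}
Suppose that this fails on an event of positive measure, and shrink the event. Write $c=\gamma_x$, with $\gamma=\alpha$ or $\beta$. By Proposition \ref{prop_terms}, all terms of $\sigma^{-x}(f)\gamma$ have index in $\Lambda$. By Proposition \ref{prop_h}(2), some value of $f$ occurs together with $\gg n$ values of $x$. Since $f$ has finite weight, we can choose $\gg n$ of these for which no two of the elements $\sigma^{-x}(f)$ share a term. The corresponding products $\sigma^{-x}(f)\gamma$ are linearly independent. This is impossible, since $\Lambda$ lies in internal sets of arbitrarily small measure.
\end{proof}

\begin{prop} \label{prop_transitive}
Let $a,b,c$ be independent basis elements. If $a\tl b=b\tl c=0$ then $a\tl c=0$. If $ab$ and $bc$ are pure then so is $ac$.
\end{prop}
\begin{proof}
In the first case put $f=a\tl c$. Then $f\circ b=0$ by \eqref{eqn_two} and $f\tl b=0$ by \eqref{eqn_one}, so $f=0$ by Proposition \ref{prop_nonzero}.

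In the second case let $u$ be a term of $abc$. It is a term of $vc$ for some term $v$ of $ab$. By purity $b,v,c$ are independent, so $h(b\mid u,c)=1$. It is also a term of $av'$ for some term $v'$ of $bc$, and $a,v',c$ are independent, so $h(c\mid u)=1$. Hence $h(u,b,c)=3$, and $u$ sees $a$.

Now let $f$ be the sum of the terms of $ac$ that do not see $a$. By Proposition \ref{prop_chain}, $f\circ b+f\tl b$ is the sum of those terms $u$ of $abc$ which have $h(u\mid b)=1$ and do not see $a$. It is therefore zero, and so $f=0$. By symmetry every term of $ac$ also sees $c$.
\end{proof}

By Proposition \ref{prop_terms}, each of the conditions
\[ \beta_z\tl\alpha_x=0,\qquad \alpha_x\tl\beta_z=0,\qquad \alpha_x\tl\alpha_z=0,\qquad \alpha_x\beta_z\text{ is pure} \]
says that $x-z$ belongs to a certain measurable subset of $G$. We denote these four sets by $D$, $E$, $M$ and $\Pi$ respectively.

\begin{prop} \label{prop_cosets}
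Suppose that $\mu(\Pi)>0$. Then, up to null sets, $M$ is a subgroup of finite index in $G$, the sets $D$ and $E$ are one and the same coset of $M$, and $\Pi$ is a coset of a subgroup of finite index in $M$.
\end{prop}
\begin{proof}
Proposition \ref{prop_transitive} gives the inclusions
\[ M+M\subseteq M,\qquad M+E\subseteq E,\qquad D-M\subseteq D,\qquad E-D\subseteq M, \]
each valid for almost all pairs of elements on the left. Since $\Pi\subseteq D\cap E$, the last of them shows that $\mu(M)>0$.

The translations preserving $M$ up to a null set form a subgroup, which contains almost all of $M$. This subgroup has finite index, say $m$, and so it is the internal subgroup $mG$. By Fubini's theorem, a set preserved up to null sets by each element of $mG$ is a union of cosets of $mG$ up to a null set. Hence $M=mG$, and $D,E$ are unions of cosets. The last inclusion shows that both are the same single coset.

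The same argument applies with $\Pi$ in place of both $D$ and $E$, and with the set describing purity of $\alpha_x\alpha_z$ in place of $M$.
\end{proof}

\section{Elements of small order} \label{sec_order}

We say that an element of $\Omega^\times$ has {\em small order} if its order is $O(n)$. In this section we show that the products of weight two are pure unless $\alpha$ or $\beta$ has small order.

Our test for small order is a sum-product statement, and we treat dilates as in \cite{BKT}. We use the following standard results, all of which can be found in \cite{TV}. Here $Y,Y',Y''$ are internal subsets of an abelian group, each of size $\gg n$ and $O(n)$, and we call $Y,Y'$ {\em commensurable} if $|Y-Y'|=O(n)$.
\begin{itemize}
\item (Balog--Szemer\'edi--Gowers) If $y_1-y_2=y_3-y_4$ has $\gg n^3$ solutions in $Y$, then some subset of $Y$ of size $\gg n$ is commensurable with itself.
\item (Pl\"unnecke--Ruzsa) Commensurability is transitive and is equivalent to $|Y+Y'|=O(n)$. If $Y$ is commensurable with itself then each finite sum $\pm Y\pm\cdots\pm Y$ has size $O(n)$.
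\item (Ruzsa covering) If $|Y''+Y|=O(n)$ then $Y''\subseteq X+Y-Y$ for a finite set $X\subseteq Y''$.
\end{itemize}

\begin{prop} \label{prop_energy}
Let $e,e'\in(\Omega^\times)^j$, with $j=1$ or $2$, each have $n$ or $2n$ conjugates. Suppose that, on an event of positive measure, $x,z$ are independent and $h(e_xe'_z)\leq1$. Then $e$ and $e'$ generate a group of order $O(n)$.
\end{prop}
\begin{proof}
After shrinking, $e_xe'_z$ takes $O(n)$ values on $\gg n^2$ pairs $(x,z)$. Let $\nu(d)$ count the representations of $d$ as a quotient of two conjugates of $e$, and define $\nu'(d)$ similarly for $e'$. The Cauchy--Schwarz inequality gives $\sum\nu(d)\nu'(d)\gg n^3$. Since $\nu,\nu'\leq2n$, it follows that $|\langle e\rangle\cap\langle e'\rangle|\gg n$. Both $\sum\nu(d)^2$ and $\sum\nu'(d)^2$ are $O(n^3)$, so it also follows that both are $\gg n^3$. By symmetry it is enough to prove that the order $r$ of $e$ is $O(n)$.

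Identify $\langle e\rangle$ with $\Z/r\Z$, so that the conjugates of $e$ form the multiplicative group $\Gamma$ generated by $2$. Choose $Y\subseteq\Gamma$ of size $\gg n$ which is commensurable with itself. The $g\in\Gamma$ for which $gY$ is commensurable with $Y$ form a subgroup. It contains $2$, because the dilate of $Y$ by $2$ lies in $Y+Y$. It also contains each $g$ with $|Y\cap gY|\gg n$. As $\sum_g|Y\cap gY|=|Y|^2$, it has finite index, say $m$. It therefore contains all $m$th powers as well as the generator $2$, and so equals $\Gamma$.

By averaging, some finite union $\Gamma'$ of sets $gY$ contains three quarters of $\Gamma$, and we have $|\Gamma'+\Gamma'|=O(n)$. Given $g_1,g_2\in\Gamma$, at least half of all $g\in\Gamma$ satisfy $gg_1,gg_2\in\Gamma'$. Thus at least half of each $\Gamma$-orbit in $\Gamma+\Gamma$ lies in $\Gamma'+\Gamma'$, and so $|\Gamma+\Gamma|=O(n)$.

Put $\Delta=\Gamma-\Gamma$, and let $\Delta_i$ be its $i$-fold sumset. There is a finite set $X\subseteq\Delta_2$ with $\Delta_2\subseteq\Delta+X$. Every element of $\Delta_{2^l}$ is then an element of $\Delta$ plus a sum $\sum_{b\in X}i_bb$ with $0\leq i_b<2^l$. Since $\Delta_2$ is stable under doubling, binary expansion of the $i_b$ gives $\Delta_{2^l}\subseteq\Delta_{1+2l|X|}$. Taking $l$ large but finite, we find that $\Delta_{i+1}=\Delta_i$ for some finite $i$. Then $\Delta_i$ is an internal subgroup containing $2-1=1$, so $r=|\Delta_i|=O(n)$.
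\end{proof}

To apply this we need a way of bounding the number of values taken by a field element.

\begin{prop} \label{prop_rigid}
Let $(t,z)$ be uniformly distributed on $G^2\times G$. Let $f,\lambda\in L$ and $c\in G$ be internal functions of $t$, and let $\gamma=\alpha$ or $\beta$. Suppose that on an event of positive measure
\[ f\gamma_z=F+\lambda R, \]
where $F$ is bounded over $(c,z)$, and $R$ is a finite sum of basis elements $u$ with $h(u\mid t)<1$. Then $h(f)\leq1$ on a subevent of positive measure.
\end{prop}
\begin{proof}
Shrink the event so that for each $c$ there are at most $Kn$ possible pairs $(z,F)$, with $K$ finite. The condition on $R$ allows us to assume also that $\lambda R$ lies in a subspace $W(t)$ of dimension $o(n)$. Shrinking again, we may suppose that each $t$ which occurs does so with at least $\eta n$ values of $z$, for some real $\eta>0$.

Suppose that $c(t)=c(t')$ and $f(t)\neq f(t')$. If a pair $(z,F)$ occurs with both $t$ and $t'$, then $(f(t)+f(t'))\gamma_z\in W(t)+W(t')$. By linear independence there are only $o(n)$ such pairs. Hence at most $K/\eta$ values of $f$ occur with each value of $c$, and $f$ takes $O(n)$ values in all.
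\end{proof}

\begin{prop} \label{prop_J_pure}
Suppose that neither $\alpha$ nor $\beta$ has small order. Let $x,z$ be independent with $x-z\in J$, and write $\alpha_x\beta_z=\beta_y+\beta_{y'}$. Then this product is pure, and $y'$ is not bounded over $y$.
\end{prop}
\begin{proof}
For purity we may take $x,z$ uniformly distributed. Each factor is seen by some term, so there are two possibilities to exclude. Let $w$ be a further uniform index, independent of $(x,z)$.

First suppose that exactly one term, $\beta_y$, sees $\beta_z$ whenever $x-z$ lies in a set $J_1\subseteq J$ of positive measure. The event on which $x-z\in J_1$ and $w-y\in J_1$ has positive measure. On it, by Proposition \ref{prop_chain}, exactly one term $u$ of $\alpha_x\alpha_w\beta_z$ sees $\beta_z$. This $u$ is a term of $\alpha_c\beta_z$ for some term $\alpha_c$ of $\alpha_x\alpha_w$, and after shrinking $c$ is a function of $t=(x,w)$. Proposition \ref{prop_rigid}, with $F=u$, gives $h(\alpha_x\alpha_w)\leq1$ on an event of positive measure. By Proposition \ref{prop_energy}, $\alpha$ has small order, a contradiction.

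Next suppose that both terms see $\beta_z$, but only $\beta_y$ sees $\alpha_x$, whenever $x-z$ lies in a set $J_2\subseteq J$ of positive measure. On the event $x-z\in J_2$, $w-y\in J_2$ we have
\[ \alpha_x\circ\beta_z=\beta_y,\qquad \alpha_x\tl\beta_z=0,\qquad \alpha_w\tl\beta_y=0. \]
Put $F=\alpha_x\circ\alpha_w$. By \eqref{eqn_three} and \eqref{eqn_two},
\[ F\circ\beta_z+F\tl\beta_z=\beta_y\circ\alpha_w=\alpha_w\circ\beta_y+\alpha_w\tl\beta_y. \]
Hence every term $u$ of $R=\alpha_w\beta_y+F\beta_z$ has $h(u\mid z)<1$ or $h(u\mid y)<1$, and so $h(u\mid x,z)<1$. Now apply Proposition \ref{prop_rigid} to the equation $(\beta_y/\beta_z)\alpha_w=F+R/\beta_z$, with $t=(x,z)$ and $c=x$. We obtain $h(\beta_y/\beta_z)\leq1$ on an event of positive measure. Since $y,z$ are independent, $\beta$ has small order, again a contradiction.

Finally, if $y'$ were bounded over $y$ on an event of positive measure then $h(\alpha_x\beta_z)\leq1$ there, and both $\alpha$ and $\beta$ would have small order.
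\end{proof}

\section{Products of weight two} \label{sec_two}

Throughout this section we assume that neither $\alpha$ nor $\beta$ has small order. We shall show that the products of weight two then behave like those in a basis of type II.

\begin{thm} \label{thm_split}
We have $\alpha=P+Q$ and $\beta=A+B$, where $A,B,P,Q\in\Omega^\times$ generate a group of order $O(n)$. Moreover, on an event of positive measure there are indices $x,y,y',z$, with $y,z$ independent, such that
\begin{equation} \label{eqn_split}
\beta_y=A_zP_x+B_zQ_x,\qquad \beta_{y'}=A_zQ_x+B_zP_x.
\end{equation}
\end{thm}

We begin by extending purity from $J$ to almost all of $G$.

\begin{prop} \label{prop_all_pure}
Every product of two independent basis elements is pure.
\end{prop}
\begin{proof}
By Proposition \ref{prop_J_pure} we have $J\subseteq\Pi$ up to a null set, so Proposition \ref{prop_cosets} applies. Let $m$ be the index of $M$, and let $\Lambda'\supseteq\Lambda$ be an internal set of small measure $\eta$.

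The products $\alpha_d\beta$ with $d\notin\Lambda'$ have total weight at least $(4-2\mu(J)-4\eta)n-o(n)$. For almost every $d\notin D$, the product $\alpha_d\beta$ has a term with index in $\Lambda$. By the symmetry in Proposition \ref{prop_table}, the products $\alpha_y\beta$ with $y\in\Lambda'$ therefore have total weight at least $(1-1/m)n-o(n)$. Adding these estimates and letting $\eta$ tend to zero, we obtain
\[ 2\mu(J)+1/m\geq1+\varepsilon. \]
Since $\mu(J)\leq\mu(D)=1/m$, it follows that $m\leq2$.

Suppose that $m=2$. Then $\mu(\Pi)\geq\mu(J)>1/4$, so $\Pi=D$. Take independent $x,w,z$ with $x-z\in J$ and $w-z\in D$, and write $\alpha_x\beta_z=\beta_y+\beta_{y'}$. By \eqref{eqn_two},
\[ \beta_y\tl\alpha_w+\beta_{y'}\tl\alpha_w=(\beta_z\tl\alpha_w)\circ\alpha_x=0. \]
A term common to the two summands on the left would make $y'$ bounded over $(y,w)$. By \eqref{eqn_meet} it would then be bounded over $y$, contrary to Proposition \ref{prop_J_pure}. So both summands vanish. Thus $w-y,w-y'\in D$, and hence $x-y,x-y'\in D=\Pi$. It follows that every term $u$ of
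\[ \alpha_{x+1}\beta_z=\alpha_x^2\beta_z=\alpha_x\beta_y+\alpha_x\beta_{y'} \]
satisfies $h(u\mid x)=1$, so that $x+1-z\in E$. As $x-z\in E$ too, we get $1\in M=2G$, which is absurd.

Therefore $m=1$, and $\tl$ vanishes on all independent pairs. Equation \eqref{eqn_one} now gives $a\circ(b\diamond c)=0$, and so $b\diamond c=0$ by Proposition \ref{prop_nonzero}.
\end{proof}

It follows by induction that, in any finite product of independent basis elements, every term sees every factor.

Now let $z,x_1,x_2,x_3$ be uniform and independent. We work on the event, of measure $\mu(J)^3$, on which $x_i-z\in J$ for each $i$. Put $a_i=\alpha_{x_i}$, and write $a_i\beta_z=\beta_{y_i^+}+\beta_{y_i^-}$. For $S\subseteq\{1,2,3\}$ let $a_S=\prod_{i\in S}a_i$ and $x_S=(x_i)_{i\in S}$.

We say that a basis element $u$ has {\em sign} $\pm$ at $i\in S$, relative to $S$, if $y_i^\pm$ is bounded over $(u,x_{S\setminus i})$. It cannot have both signs, since
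\[ h(y_i^+,y_i^-,x_{S\setminus i})>|S|\geq h(u,x_{S\setminus i}) \]
by Proposition \ref{prop_J_pure}. Every term of $a_{S\setminus i}\beta_{y_i^\pm}$ has sign $\pm$ at $i$. Hence each term of $a_S\beta_z$ has a sign vector $e\in\{+,-\}^S$. Let $F_S^e$ be the sum of the terms with sign vector $e$.

\begin{prop} \label{prop_signs}
Let $S$ be nonempty, and put $b_S^e=(F_S^e+F_S^{-e})/\beta_z$. Then $b_S^e$ is a sum of terms of $a_S$, and so is bounded over $x_S$. If $S'$ is disjoint from $S$ then
\begin{equation} \label{eqn_signs}
b_S^eF_{S'}^{e'}=F_{S\cup S'}^{e,e'}+F_{S\cup S'}^{-e,e'}.
\end{equation}
\end{prop}
\begin{proof}
Call two terms of a product {\em equivalent} if one is bounded over the other. This is symmetric because all terms have $h=1$.

Let $u,u'$ be terms of $a_S\beta_z$. If they are equivalent then they have the same signs. If they have the same sign at $i$ then $u'$ is bounded over $(u,x_{S\setminus i})$. Since $(u,x_S)$ is independent, \eqref{eqn_meet} shows that terms with the same sign vector are equivalent. So the nonzero $F_S^e$ are exactly the sums of the equivalence classes.

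Now let $c,c'$ be terms of $a_S$. If $c\beta_z$ and $c'\beta_z$ have equivalent terms then $c'$ is bounded over $(c,z)$, and hence over $c$ by \eqref{eqn_meet}. Thus, as $f$ runs through the sums of the equivalence classes of terms of $a_S$, the products $f\beta_z$ partition the nonzero $F_S^e$.

If $u,u'$ are terms of the same $f\beta_z$ then $u'$ is bounded over $(u,z)$. If they also have the same sign at some $i$ then they are equivalent, by \eqref{eqn_meet} and the independence of $(u,z,x_{S\setminus i})$. Each $f\beta_z$ therefore has the form $F_S^e$ or $F_S^e+F_S^{-e}$. This proves the first statement.

Let $u$ be a term of $cv$, where $c$ is a term of $a_S$ and $v$ is a term of $F_{S'}^{e'}$. Then $v$ is bounded over $(u,x_S)$, so $u$ has signs $e'$ on $S'$, relative to $S\cup S'$. The same holds with $S$ and $S'$ interchanged, which shows that $a_{S'}F_S^e=\sum_{e'}F_{S\cup S'}^{e,e'}$. We now obtain \eqref{eqn_signs} by sorting the terms of
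\[ \sum_{e'}b_S^eF_{S'}^{e'}=a_{S'}(F_S^e+F_S^{-e}) \]
according to their signs on $S'$.
\end{proof}

These identities are enough to split $\alpha$ and $\beta$.

\begin{proof}[Proof of Theorem \ref{thm_split}]
Put $g_S=F_S^{+\cdots+}/(a_S\beta_z)$. For $|S|=1$, equation \eqref{eqn_signs} reads $a_iF_{S'}^{e'}=F^{+,e'}_{\{i\}\cup S'}+F^{-,e'}_{\{i\}\cup S'}$. This expresses every $F_S^e$ in terms of the $g$'s. In particular,
\begin{equation} \label{eqn_b}
\frac{b_{ij}^{+-}}{a_ia_j}=g_i+g_j,\qquad
\frac{b_{123}^{+++}}{a_1a_2a_3}=1+\sum_ig_i+\sum_{i<j}g_{ij}.
\end{equation}
Taking $S=\{i,j\}$, $e=(+,-)$, $S'=\{l\}$ and $e'=+$ in \eqref{eqn_signs} gives $(g_i+g_j)g_l=g_{il}+g_{jl}$. Hence
\[ \kappa=g_{ij}+g_ig_j \]
is the same for all three pairs $\{i,j\}$. It is bounded over each $(z,x_i,x_j)$, and so over $z$.

Choose $\lambda\in\Omega$ with $\lambda^2+\lambda=\kappa$, and put $t_i=g_i+\lambda$ and $d_j=g_1+g_j$. The second expression in \eqref{eqn_b} equals
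\[ t_1^2+t_1+(1+d_2)(1+d_3). \]
By Proposition \ref{prop_signs}, this expression and $d_2,d_3$ are bounded over $(x_1,x_2,x_3)$. Hence so is $t_1$. But $t_1$ is also bounded over $(z,x_1)$, so it is bounded over $x_1$. Likewise $t_2$ is bounded over $x_2$. Define
\[ P^{(i)}=a_i(t_i+1),\quad Q^{(i)}=a_it_i,\quad A'=\lambda\beta_z,\quad B'=(\lambda+1)\beta_z, \]
and write $x=x_1$, $y=y_1^+$, $y'=y_1^-$. Direct substitution gives
\begin{gather*}
\beta_y=A'P^{(1)}+B'Q^{(1)},\qquad \beta_{y'}=A'Q^{(1)}+B'P^{(1)},\\
F_{12}^{++}=a_2A'P^{(1)}+\beta_yQ^{(2)}.
\end{gather*}
Since $F_{12}^{++}$ is a sum of terms of $a_2\beta_y$, the last equation shows that $A'P^{(1)}$ is bounded over $(y,x_2)$. It is also bounded over $(z,x)$, and therefore over $y$. By the first equation the same is true of $B'Q^{(1)}$, so
\begin{equation} \label{eqn_few}
h(A'P^{(1)},B'Q^{(1)})\leq1.
\end{equation}

The element $\sigma^{-x}(P^{(1)}Q^{(1)})=\sigma^{-x}(a_1^2(g_1^2+g_1+\kappa))$ of $L$ is bounded over $x$. It is also bounded over the triple of differences $x_i-z$, since these determine the images under $\sigma^{-x}$ of the $a_i$, of $\beta_z$, and of the terms of each $a_S\beta_z$. By \eqref{eqn_meet} it has $h=0$, so after shrinking it is a constant $c\in L$.

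Let $P,Q$ be the roots of $X^2+\alpha X+c$. Shrinking again and naming the roots suitably, we have $(P^{(1)},Q^{(1)})=(P_x,Q_x)$. In the same way $(A',B')=(A_z,B_z)$, where $A,B$ are the roots of a fixed quadratic over $L$ and $A+B=\beta$. This gives \eqref{eqn_split}.

If $PQ=0$ then $\beta_y/\alpha_x$ is bounded over $z$, and if $AB=0$ then $\beta_y/\beta_z$ is bounded over $x$. The pairs $(x,y)$ and $(y,z)$ are independent, so Proposition \ref{prop_energy} excludes both cases. Finally, by \eqref{eqn_few} we may apply Proposition \ref{prop_energy} to $e=(P,Q)$ and $e'=(A,B)$. Thus $A,B,P,Q$ are $r$th roots of unity for some $r=O(n)$.
\end{proof}

\section{Cyclotomic normal bases} \label{sec_cyclotomic}

We now drop the assumption of section \ref{sec_two} and identify $\alpha$ in all cases.

\begin{thm} \label{thm_product}
The basis generated by $\alpha$ is the product of a normal basis of finite degree and a basis which is of type I, of type II, or dual to one of type I.
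\end{thm}

We first record some properties of roots of unity of small order. Let $W_r$ denote the group of $r$th roots of unity in $\Omega$.

\begin{prop} \label{prop_roots}
Let $r=O(n)$ be odd, and suppose that $L\subseteq\F_2(W_r)$.
\begin{enumerate}
\item The group $\Gamma=\langle2\rangle$ has finite index in $(\Z/r\Z)^\times$, and $r$ has finitely many prime factors.
\item Finitely many elements of $W_r$ which are distinct modulo $k^\times$ are linearly independent over $k$.
\item Suppose that $p^e$ is infinite, exactly divides $r$, and has $e\geq2$. Then neither $\alpha$ nor $\beta$ is a sum of elements of $W_r$ of orders divisible by $p^e$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) We have $|\Gamma|\geq n$, so the index is finite. The number of prime factors of $r$ is the $2$-rank of $(\Z/r\Z)^\times$, which is finite because $\Gamma$ is cyclic.

(2) Suppose that $\sum c_i\eta_i=0$. Applying the powers of $\sigma$ that fix the $c_i$, we see that $f(g)=\sum c_i\eta_i^g$ vanishes on a set $Y\subseteq\Z/r\Z$ of positive density. We show by induction on the number of summands that this forces all $c_i=0$, even for $c_i\in\Omega$. The case of one summand is clear. For some finite $d\geq1$ the set $Y\cap(Y-d)$ has positive density, and on it
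\[ 0=f(g+d)-\eta_1^df(g)=\sum_{i>1}c_i(\eta_i^d-\eta_1^d)\eta_i^g. \]
Since $\eta_i/\eta_1$ has infinite order, the induction hypothesis gives $c_i=0$ for $i>1$, and then $c_1=0$.

(3) The units congruent to $1$ modulo $r/p^{e-1}$ form a cyclic group of infinite order $p^{e-1}$. By (1), its subgroup $1+(r/p)\Z$ of order $p$ lies in $\Gamma$. Summing over this subgroup annihilates every element of $W_r$ of order divisible by $p^e$. It does not annihilate $\alpha$ or $\beta$, since a sum of $p$ conjugates of either has trace $1$.
\end{proof}

\begin{prop} \label{prop_shape}
There are a product $r=p_1\cdots p_t$ of finitely many distinct infinite primes, a primitive $r$th root of unity $\xi$, a subgroup $H$ of $U=(\Z/r\Z)^\times$ of order at most $2$, and $\gamma\in\{\alpha,\beta\}$, such that
\[ \gamma=\sum_{h\in H}v_h\xi^h,\qquad \alpha=\sum_{h\in H}w_h\xi^{\lambda h}+w'\xi^{\lambda'}. \]
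Here $v_h,w_h\in k^\times$, $w'\in k$, $\lambda\in U$ and $\lambda'\neq\lambda$. If $|H|=2$ then $\gamma=\beta$ and $w'=0$. Moreover $n\ll r\ll n$, the powers of $\xi$ are linearly independent over $k$, and $\langle2\rangle$ has finite index in $U$.
\end{prop}
\begin{proof}
If $\alpha$ has small order then Proposition \ref{prop_roots} shows that its order is a finite multiple of such an $r$. So $\alpha=v\xi$ with $v\in k^\times$, and we take $\gamma=\alpha$ and $H=1$.

If $\beta$ has small order then similarly $\beta=v\xi$, and we take $\gamma=\beta$ and $H=1$. For independent $x,z$ with $x-z\in J$ we have $\alpha_x=(\beta_y+\beta_{y'})/\beta_z$, where $y,z$ may be taken independent by Proposition \ref{prop_nonzero}. The order of $2$ modulo each $p_i$ is infinite, so independent indices satisfy
\begin{equation} \label{eqn_unit}
2^y\not\equiv\pm2^z\pmod{p_i}\qquad(1\leq i\leq t).
\end{equation}
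Thus $\alpha$ has the stated form, with $w'=0$ if the two exponents coincide.

In the remaining case we use Theorem \ref{thm_split}. We have $A/B\notin k$, because $\beta$ does not have small order. By \eqref{eqn_split} and Proposition \ref{prop_roots}(2),
\begin{equation} \label{eqn_match}
\{A_y,B_y\}=\{A_zP_x,B_zQ_x\},\qquad \{A_{y'},B_{y'}\}=\{A_zQ_x,B_zP_x\}.
\end{equation}
Put $\pi=AB$ and $\rho=A/B$. Then $\pi_y=\pi_{y'}$ and $\rho_y^{\pm1}\rho_{y'}^{\pm1}=\rho_z^2$ for suitable signs. Let $g$ be the greatest common divisor of the orders of $\pi$ and $\rho$. Modulo $g$ we have
\[ 2^y\equiv2^{y'},\qquad \pm2^y\pm2^{y'}\equiv2^{z+1}, \]
and hence $2^y\equiv\pm2^z$. Since $y,z$ are independent, $2$ has finite order modulo $g$, and so $g$ is finite.

Let $p^e$ be an infinite prime power exactly dividing the order of $\langle A,B\rangle=\langle\pi,\rho\rangle$. One of $\pi,\rho$ has order divisible by $p^e$, and the order of the other has finite $p$-part. Since $A^2=\pi\rho$ and $B^2=\pi/\rho$, both $A$ and $B$ have order divisible by $p^e$. Proposition \ref{prop_roots}(3) gives $e=1$, and then one of $\pi,\rho$ has order prime to $p$.

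Hence $A=v_1\xi$ and $B=v_u\xi^u$, where $u\equiv\pm1$ modulo each $p_i$ and $u\neq1$. Take $\gamma=\beta$ and $H=\{1,u\}$. By \eqref{eqn_match} we have $P_x\in k^\times\xi^s$ and $Q_x\in k^\times\xi^{us}$, where $s=2^yh-2^z$ for some $h\in H$. By \eqref{eqn_unit}, $s$ is a unit, so $\alpha$ has the stated form.

In each case $L\subseteq\F_2(W_{r_0r})$ with $r_0$ finite and $r=O(n)$, so the final assertions follow from Proposition \ref{prop_roots}.
\end{proof}

We keep this notation. Regard $k^H$ as an algebra under pointwise operations, with $H$ acting by translation, and regard $v=(v_h)$ and $w=(w_h)$ as units in it. For $a\in k^H$ and $s\in\Z/r\Z$, put $[a,s]=\sum_{h}a_h\xi^{sh}$. For $s\in U$, let $V_s$ be the set of $a$ such that $[a,s]$ is a finite sum of conjugates of $\gamma$.

Each conjugate $\gamma_z=[\sigma^zv,2^z]$ is supported on a single coset of $H$. By the independence of the powers of $\xi$, the conjugates supported on $sH$ give an $\F_2$-basis of $V_s$. Choose a finite $l$ such that $\F_{2^l}$ contains $w'$ and all the $v_h,w_h$. Then $V_s\subseteq\F_{2^l}^H$. Also $V_{2s}=\sigma V_s$, and $V_s$ depends only on the coset of $s$ modulo $U_0=\langle2^l\rangle$, a subgroup of finite index in $U$.

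\begin{prop} \label{prop_V}
The spaces $V_s$ are all equal to one space $V$, and $wV=V$ and $w'V\subseteq V$.
\end{prop}
\begin{proof}
Let $s\in U$ be uniform, and let $x$ be a uniform multiple of $l$ modulo the degree of $\F_{2^l}(\xi)$. Then $g=2^x$ is uniform on $U_0$, and $\alpha_x=[w,\lambda g]+w'\xi^{\lambda'g}$.

For $a\in V_s$, the product $\alpha_x[a,s]$ is almost surely a finite sum of conjugates of $\gamma$, by Proposition \ref{prop_terms}. So is its part supported on any one coset of $H$. Almost surely $s+\lambda g$ and $s+\lambda'g$ are units. The part supported on $(s+\lambda g)H$ is $[wa,s+\lambda g]$. When $H=1$ the remaining part is $[w'a,s+\lambda'g]$. Thus
\begin{equation} \label{eqn_V}
wV_s\subseteq V_{s+\lambda g},\qquad w'V_s\subseteq V_{s+\lambda'g}
\end{equation}
for almost all $(s,g)$.

Let $\chi_1,\chi_2,\chi_3$ be characters of $U/U_0$, not all trivial, extended by zero to $\Z/r\Z$. The sum
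\[ \sum_{s,g\in U}\chi_1(s)\chi_2(g)\chi_3(s+\lambda g) \]
factors over the primes $p_i$. At a prime where some character is nontrivial, the factor has absolute value at most $p_i^{3/2}$, by the bound $\sqrt{p_i}$ for Jacobi sums. So the sum is $o(r^2)$. By orthogonality, as $(s,g)$ ranges over $U\times U_0$, the pair $(s,s+\lambda g)$ lies in any prescribed pair of cosets of $U_0$ with positive probability.

Hence $wV_s\subseteq V_{s'}$ for all $s,s'\in U$. Since $w$ is a unit and the spaces are finite, these inclusions are equalities. The assertion about $w'$ now follows from \eqref{eqn_V}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_product}]
By Proposition \ref{prop_V}, the space $V$ contains $v$ and is stable under $\sigma$ and $H$. Counting conjugates of $\gamma$ gives $n=|U/H|\dim V$. Let $\cA=\{a\in k^H\mid aV\subseteq V\}$. This is an $H$-stable $\F_2$-algebra containing $w$ and $w'$, and $\dim\cA\leq\dim V$ because $\cA v\subseteq V$.

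Let $\cC$ be the tensor product of the algebras $\cC_i=\F_2[X_i]/(1+X_i+\cdots+X_i^{p_i-1})$, and put $X=X_1\cdots X_t$. The elements $X^s$, $s\in U$, form a basis of $\cC$, which $H$ permutes freely by $X^s\mapsto X^{sh}$. Let $H$ act diagonally on $\cA\otimes\cC$, and write $N=\sum_{h\in H}h$. The invariant algebra $(\cA\otimes\cC)^H$ is the image of $N$ and has dimension $|U/H|\dim\cA\leq n$.

The homomorphism $a\otimes X^s\mapsto a_1\xi^s$ sends $N(a\otimes X^s)$ to $[a,s]$. The image of the invariant algebra contains $\alpha$, and hence $L$. Comparing dimensions gives
\begin{equation} \label{eqn_iso}
(\cA\otimes\cC)^H\cong L
\end{equation}
and $V=\cA v$. Since $v^2\in V$, we have $v\in\cA$, and so $V=\cA$.

Suppose that $H=1$. Then $\cA\otimes\cC$ is a field, so $\cA$ and $\cC$ are fields of coprime degrees. In particular $2$ generates $U$, and so $t=1$. The conjugates of $\gamma=v\xi$ span $\cA\otimes\cC$, so $v$ is normal in $\cA$. Thus $\gamma$ generates the product of a basis of finite degree and a basis of type I. If $\gamma=\alpha$ we are done, and if $\gamma=\beta$ we take duals.

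Suppose that $H=\{1,u\}$ with $u\neq1$, so that $\gamma=\beta$. We compute the dual basis using \eqref{eqn_iso}. In $\cC_i$ the trace of $X_i^j$ is $0$ if $p_i\mid j$ and $1$ otherwise. So the basis of $\cC$ dual to $(X^s)$ consists of the elements $Y_s=\prod_i(X_i^{-s}+1)$. The group $H$ acts freely on the geometric points of the \'etale algebra $\cA\otimes\cC$, and therefore
\[ \Tr_L(N(e)N(e'))=\Tr_{\cA\otimes\cC}(eN(e'))\qquad(e,e'\in\cA\otimes\cC). \]
The conjugates of $\beta$ supported on $sH$ are the $N(a\otimes X^s)$, with $a$ running through a basis of $\cA$. The corresponding conjugates of $\alpha$ are then the $N(b\otimes Y_s)$, with $b$ running through the dual basis of $\cA$. As elements of $L$, these are
\[ b_1\prod_i(\xi_i^{-s}+1)+b_u\prod_i(\xi_i^{-su}+1), \]
where $\xi_i$ is the image of $X_i$.

By Proposition \ref{prop_shape}, the conjugates of $\alpha$ involve only primitive $r$th roots of unity. Choose $i$ with $u\equiv-1\pmod{p_i}$. If $t>1$ then the coefficients of $\xi_i^{-s}$ and $\xi_i^s$ must vanish. These are $b_1$ and $b_u$, so $b=0$, which is impossible. Hence $t=1$ and $u=-1$. The constant term must also vanish, so $b_1=b_u$.

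It follows that $\cA$ is a subfield of $k$, embedded diagonally, and that $L\cong\cA\otimes\cC^H$. The two factors are fields of coprime degrees, and $\alpha=c(\xi^s+\xi^{-s})$ for some $c\in\cA$ and $s\in U$. Since $\alpha$ is normal, $c$ is normal in $\cA$ and $\xi^s+\xi^{-s}$ generates a basis of type II.
\end{proof}

\section{The gap above the optimal complexity} \label{sec_gap}

We return to ordinary finite fields, and count the basis of $\F_2$ as optimal.

\begin{thm} \label{thm_main}
For each $\varepsilon>0$ there exists $n_0(\varepsilon)$ with the following property. Let $n\geq n_0(\varepsilon)$, and let $\alpha$ generate a normal basis of $\F_{2^n}$ over $\F_2$ with $C(\alpha)\leq(4-\varepsilon)n$. Then one of the following holds.
\begin{enumerate}
\item The basis is the product of optimal normal bases of coprime degrees $m\geq1$ and $n/m$, and $C(\alpha)=(2m-1)(2n/m-1)$.
\item The basis is the dual of an optimal normal basis of type I, and $C(\alpha)=3n-3$.
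\end{enumerate}
\end{thm}
\begin{proof}
Suppose that there is a sequence of counterexamples with degrees tending to infinity, and apply Theorem \ref{thm_product} to it. For infinitely many members of the sequence we obtain $\alpha=c\theta$, where $c$ is normal of fixed degree $m$, and $\theta$ generates a basis of coprime degree which is optimal or dual to one of type I.

In the first case $C(c)(2n/m-1)\leq(4-\varepsilon)n$ for arbitrarily large $n$. This forces $C(c)<2m$, so $c$ is optimal and (1) holds. In the second case $(2m-1)(3n/m-3)\leq(4-\varepsilon)n$ for arbitrarily large $n$. This forces $m=1$, so (2) holds. Either conclusion is a contradiction.
\end{proof}

\begin{cor} \label{cor_gap}
For all sufficiently large $n$, a normal basis of $\F_{2^n}$ over $\F_2$ which is not optimal has complexity at least $3n-3$. Equality holds precisely for the dual of a basis of type I, and for the product of the normal basis of $\F_4$ with a basis of type II and odd degree. Every other non-optimal normal basis has complexity at least $10n/3-5$.
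\end{cor}
\begin{proof}
Take $\varepsilon=1/2$ in Theorem \ref{thm_main}. In case (1) we may assume that $m\leq n/m$. The complexity $4n+1-2(m+n/m)$ increases with $m$ in this range, and its values for $m=1,2,3$ are $2n-1$, $3n-3$ and $10n/3-5$. If $m=2$ then $n/2$ is odd, so the second factor is of type II by \cite{GL}.
\end{proof}

\begin{cor} \label{cor_four}
Let $n$ tend to infinity through integers which are not products of two coprime degrees of optimal normal bases. Then every normal basis of $\F_{2^n}$ over $\F_2$ has complexity at least $(4-o(1))n$. In particular, this holds as $n$ runs through the multiples of $8$.
\end{cor}
\begin{proof}
The first statement is immediate from Theorem \ref{thm_main}. For the second, $2$ and $-1$ are both squares modulo a prime $p\equiv1\pmod 8$, so no basis of type I or II has degree divisible by $8$.
\end{proof}

We close by comparing these results with two known bases.

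\begin{example}
A normal basis formed by Gauss periods of type $(n,4)$ has complexity $4n-7$ when $n$ is large \cite{ABV,CGPT}. In the degrees covered by Corollary \ref{cor_four}, such a basis therefore has asymptotically minimal complexity whenever it exists. It is not of either kind listed in Theorem \ref{thm_main}, so in those degrees the bound $(4-\varepsilon)n$ cannot be relaxed to $4n$.
\end{example}

\begin{example}
Some restriction on $n$ is needed in Corollary \ref{cor_gap}. Let $\alpha$ be a root of $X^5+X^4+X^3+X+1$. It is a normal element of $\F_{32}$, and
\[ \alpha\alpha_0=\alpha_1,\qquad \alpha\alpha_1=\alpha_2+\alpha_4,\qquad \alpha\alpha_2=\alpha_1+\alpha_2+\alpha_3. \]
The products $\alpha\alpha_d$ and $\alpha\alpha_{-d}$ are conjugate, so $C(\alpha)=11=3n-4$. This does not contradict the conjecture of Young and Panario, because $\F_{32}$ has an optimal normal basis.
\end{example}

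\end{document}
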